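\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\TF}{{\rm TF}}
\newcommand{\ic}{{\rm i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of the relativistic Scott correction]
{A short proof of the relativistic Scott correction for atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Solovej, S\o rensen and Spitzer on
the Scott correction for neutral molecules with relativistic kinetic energy.
The expansion is uniform from the non-relativistic case up to and including
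the critical coupling, and the remainder is $O(Z^{2-1/24})$. We use neither a
coherent state calculus nor microlocal analysis, and we do not assume the
non-relativistic Scott correction. The only semi-classical input is the
explicit solution of the Schr\"odinger equation with a linear potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Thomas-Fermi theory gives the leading term, of order $Z^{7/3}$, in the ground
state energy of a neutral molecule with large total nuclear charge $Z$. The
next term has order $Z^2$ and was predicted by Scott \cite{Scott}. It is due
to the innermost electrons, and it is the first term that relativity changes.
Solovej, S\o rensen and Spitzer \cite{SSS} determined this change in the
model described below. The aim of this paper is an elementary proof of their
theorem.

We use atomic units and write $p=-\ic\nabla$. The kinetic energy of an
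electron is
\[
  T_\alpha=\alpha^{-2}\big(\sqrt{1+\alpha^2p^2}-1\big)\quad(\alpha>0),
  \qquad T_0=\tfrac12p^2,
\]
where $\alpha$ is the fine-structure constant. Consider nuclei with charges
${\bf Z}=(Z_1,\dots,Z_M)$ at the points ${\bf R}=(R_1,\dots,R_M)$, and suppose
that $Z=\sum_kZ_k$ is an integer. The Hamiltonian of the neutral molecule is
\[
  H({\bf Z},{\bf R};\alpha)
  =\sum_{j=1}^Z\Big(T_\alpha-\sum_{k=1}^M\frac{Z_k}{|x-R_k|}\Big)_j
  +\sum_{i<j}\frac1{|x_i-x_j|}
\]
on $\bigwedge^ZL^2(\R^3;\mathbb C^2)$. It is bounded below if and only if
$\max_kZ_k\alpha\le2/\pi$ \cite{Herbst,LY}. Its ground state energy
$E({\bf Z},{\bf R};\alpha)$ is the infimum of its quadratic form over
normalised smooth functions of compact support. The Thomas-Fermi energy
$E^\TF$ is defined in Section~\ref{sec:tf}.

\begin{thm}[{\bf Relativistic Scott correction}]\label{thm:main}
There is a continuous, non-increasing function $\cS:[0,2/\pi]\to\R$ with
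$\cS(0)=1/4$ such that the following holds. Let $z_1,\dots,z_M>0$ with
$\sum_kz_k=1$, and let $r_1,\dots,r_M\in\R^3$ with $|r_k-r_l|>r_0>0$ for
$k\ne l$. Put ${\bf Z}=Z{\bf z}$ and ${\bf R}=Z^{-1/3}{\bf r}$. Then for all
integers $Z\ge1$ and all $\alpha\ge0$ with $\max_kZ_k\alpha\le2/\pi$,
\[
  \Big|E({\bf Z},{\bf R};\alpha)-Z^{7/3}E^\TF({\bf z},{\bf r})
  -2\sum_{k=1}^MZ_k^2\cS(Z_k\alpha)\Big|\le CZ^{2-1/24},
\]
where $C$ depends only on $M$ and $r_0$.
\end{thm}

\begin{remark}
This is Theorem 1 of \cite{SSS}, with the same uniformity and with $1/24$ in
place of $1/30$. Corollary~\ref{cor:S} shows that the function $\cS$ is the
same.
\end{remark}

The leading term is due to Lieb and Simon \cite{LS} for $\alpha=0$ and to
S\o rensen \cite{Sor} for $\alpha>0$. For $\alpha=0$ the Scott correction was
proved for atoms by Hughes \cite{Hughes} and by Siedentop and Weikard
\cite{SW1,SW2}. For molecules it was proved by Ivrii and Sigal \cite{IS} with
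microlocal analysis, and by Solovej and Spitzer \cite{SS} with a calculus of
coherent operators. The proof in \cite{SSS} extends this calculus to
$T_\alpha$. Frank, Siedentop and Warzel \cite{FSW} treat relativistic atoms
by a shorter argument, which needs spherical symmetry and takes the
non-relativistic result as input. Ivrii \cite{Ivrii} obtains the much better
remainder $O(Z^{5/3})$ for molecules by microlocal methods. See \cite{FMS}
for a survey.

The main difficulty is semi-classical. Measure lengths in units of $Z^{-1}$.
At distance $\lambda$ from the nuclei the potential is at most of order
$\lambda^{-1}$ and the density at most of order $\lambda^{-3/2}$. An energy
error $\lambda^{-s}$ per particle is therefore integrable at large distances
when $s>3/2$. Localising in balls of radius $\ell$ costs $\ell^{-2}$, and
replacing the potential $V$ by its tangent plane in each ball costs
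$\ell^2\lambda^{-3}$. The best choice of $\ell$ gives $s=3/2$, which just
fails. However, after averaging over the centres of the balls, the quadratic
Taylor term becomes a multiple of $\ell^2\Delta V$. It can be restored as a
constant in each ball. The remaining error is $\ell^3\lambda^{-4}$, and
$\ell\sim\lambda^{4/5}$ gives $s=8/5$. The linear potential that is left in
each ball is solved exactly by Airy functions.

Two further observations shorten the proof. First, no relativistic
semi-classics is needed. For a bounded potential the eigenvalue equation
compares $T_\alpha$ with $T_0$, and the localised lower bound follows by
subtracting a localised upper bound from a global lower bound. Second, one a
priori inequality controls both the regions near the nuclei and the exchange
energy, for all couplings.

Several ingredients come from earlier work. The reduction to a one-body
problem, and its division into hydrogenic regions and an outer region, follow
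\cite{IS,SS,SSS}. Localisation on a variable scale goes back to Ivrii (see
\cite{IS}), and a Laplacian correction to a linearised symbol is central in
\cite{SS}. Locally linear potentials and Airy functions were used
heuristically for atoms by Englert and Schwinger \cite{ES}. The use of the
eigenvalue equation, and the bound on the non-local localisation error by a
potential, are adapted from \cite{FSW}. The construction of $\cS$ by a Cauchy
criterion is due to Sobolev \cite{Sobolev} and is also used in \cite{SSS}.
Below the critical coupling, Ivrii \cite{Ivrii} also treats the exchange
energy with the Lieb-Oxford inequality.

No result of \cite{SS} or \cite{SSS} is used. Apart from textbook facts, we
quote only Theorems~\ref{thm:LT}, \ref{thm:many} and~\ref{thm:TF} below.

\subsection{Main semi-classical result}

We write $t_-=\min\{t,0\}$ and $t_+=\max\{t,0\}$. The classical density and
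energy density at a point where the potential is $-v$ are
\[
  n(v)=\frac{\sqrt2}{3\pi^2}\,v_+^{3/2},\qquad
  e(v)=\int\big[\tfrac12q^2-v\big]_-\frac{dq}{(2\pi)^3}=-\tfrac25v\,n(v).
\]
Thus $e'=-n$ and $|e''(v)|\le Cv_+^{1/2}$. A \emph{density matrix} is an
operator $0\le\gamma\le1$ on $L^2(\R^3)$ with $\Tr[(1+p^2)\gamma]<\infty$. Its
density is denoted by $\rho_\gamma$, and $\Tr[H\gamma]$ is understood in the
sense of quadratic forms. The sum $\Tr[H]_-$ of the negative eigenvalues of
$H$ is the infimum of $\Tr[H\gamma]$ over all density matrices.

Fix $K\ge1$. Let $\Lambda\ge1$ and $y_1,\dots,y_M\in\R^3$, and put
$d(x)=\min_k|x-y_k|$. We consider parameters $a,z_1,\dots,z_M$ and real
potentials $V\in C^3(\{d>0\})$ such that
\begin{gather}
  0<z_k\le1,\qquad0\le a\le K,\qquad az_k\le2/\pi,\label{A1}\\
  |y_k-y_l|\ge\frac\Lambda K\quad(k\ne l),\qquad
  \Big|V(x)-\frac{z_k}{|x-y_k|}\Big|\le\frac K\Lambda
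  \quad\text{if }|x-y_k|\le\frac\Lambda{2K},\label{A2}\\
  |\partial^\eta V|\le Kd^{-1-|\eta|}\quad\text{for }|\eta|\le3.\label{A3}
\end{gather}
Positive constants $c,C$ depend only on $K$ and $M$ and may change from line
to line. Intermediate results are sometimes applied with a larger $K$.

\begin{thm}[{\bf Semi-classics with Scott term}]\label{thm:sc}
There is a continuous, non-increasing function $\cS:[0,2/\pi]\to\R$ with
$\cS(0)=1/4$ such that the following holds. Assume \eqref{A1}--\eqref{A3} with
$\Lambda\ge\Lambda_0(K,M)$. If $0\le\mu\le1/\Lambda$ and $e(V-\mu)$ is
integrable, then
\begin{equation}\label{eq:sc}
  \Big|\Tr[T_a-V+\mu]_--\int e(V-\mu)-\sum_kz_k^2\cS(az_k)\Big|
  \le C\Lambda^{-1/16}.
\end{equation}
If moreover $0\le V\le K\Lambda^3d^{-4}$, there is a density matrix $\Gamma$
with compactly supported density such that
\begin{gather}
  \Tr[(T_a-V)\Gamma]\le\int e(V)+\sum_kz_k^2\cS(az_k)+C\Lambda^{-1/16},
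  \label{eq:trial1}\\
  \Tr\Gamma\le(1-\Lambda^{-2/7})\int n(V)+C\Lambda^{6/5},\qquad
  \|\rho_\Gamma-n(V)\|_{6/5}\le C\Lambda^{5/7}.\label{eq:trial2}
\end{gather}
\end{thm}

The choice $V=1/|x|$, $\Lambda=1/\mu$ identifies $\cS$.

\begin{cor}[{\bf Formula for $\cS$}]\label{cor:S}
Uniformly for $a\in[0,2/\pi]$,
\[
  \cS(a)=\lim_{\mu\downarrow0}\Big(\Tr\big[T_a-|x|^{-1}+\mu\big]_-
  -\int e(|x|^{-1}-\mu)\,dx\Big).
\]
\end{cor}

\section{Preliminaries}

\subsection{Analytic tools}

The operator $T_a$ decreases with $a$, and
\begin{equation}\label{eq:T}
  T_0=T_a+\tfrac12a^2T_a^2,\qquad T_a\ge a^{-1}|p|-a^{-2}.
\end{equation}
We quote two inequalities of Lieb-Thirring type. The first is due to
Daubechies \cite{Daub}. The second is a special case of Theorem 2.1 of Frank,
Lieb and Seiringer \cite{FLS}.

\begin{thm}[{\bf Daubechies and Hardy-Lieb-Thirring inequalities}]
\label{thm:LT}
For $U\ge0$ and $0\le a\le K$,
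\[
  \Tr[T_a-U]_-\ge-C\int(U^{5/2}+U^4),\qquad
  \Tr\Big[|p|-\frac2{\pi|x|}-U\Big]_-\ge-C\int U^4.
\]
\end{thm}

The case $U=0$ of the second bound is Kato's inequality $|p|\ge2/(\pi|x|)$.
Put $j(\rho)=\min\{\rho^{4/3},\rho^{5/3}\}$. Choosing
$U=c\,j(\rho_\gamma)/\rho_\gamma$ with $c$ small gives the dual forms
\begin{equation}\label{eq:dual}
  \Tr[T_a\gamma]\ge c\int j(\rho_\gamma),\qquad
  \Tr\Big[\Big(|p|-\frac2{\pi|x|}\Big)\gamma\Big]\ge c\int j(\rho_\gamma).
\end{equation}
We also note that
\begin{equation}\label{eq:j}
  \rho^q\le t^{q-5/3}j(\rho)\qquad
  \text{if }\rho\ge t,\ \ 0<t\le1,\ \ 1\le q\le4/3.
\end{equation}

For a Lipschitz function $0\le\phi\le1$ define the localised energy
\[
  \cE_\phi(H)=\inf\big\{\Tr[H\gamma]:\gamma\text{ a density matrix, }
  \gamma\le\phi^2\big\}\le0.
\]
If $\gamma\le\phi^2$, then $\rho_\gamma$ vanishes where $\phi$ does. Adding
trial states shows that
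\begin{equation}\label{eq:sub}
  \Tr[H]_-\le\cE_\phi(H)+\cE_{\phi'}(H)\qquad\text{if }\phi^2+\phi'^2=1.
\end{equation}

Fix a smooth function $\theta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$
and $0$ on $[2,\infty)$, and such that $\sqrt{1-\theta^2}$ is smooth. For a
radius $R>0$ put
\[
  \lambda=R+d,\qquad\theta_k=\theta(|x-y_k|/R)\quad(1\le k\le M),\qquad
  \theta_0=\sqrt{1-\theta(d/R)^2}.
\]
If the $y_k$ are at least $4R$ apart, then $\sum_{k=0}^M\theta_k^2=1$. The
next three statements are proved in the appendix.

\begin{lemma}[{\bf Localisation}]\label{lem:IMS}
If the $y_k$ are at least $4R$ apart, then for all $a\ge0$,
\[
  T_a\ge\sum_{k=0}^M\theta_kT_a\theta_k-C\lambda^{-2}.
\]
\end{lemma}

\begin{lemma}[{\bf A priori bound}]\label{lem:apriori}
Assume \eqref{A1}, that the $y_k$ are at least $1/K$ apart, and that
$V\le K+\sum_kz_k|x-y_k|^{-1}$. Then every density matrix satisfies
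\[
  \Tr[(T_a-V)\gamma]\ge c\int j(\rho_\gamma)-C-C\int V_+^{5/2}.
\]
\end{lemma}

\begin{cor}[{\bf Density near a nucleus}]\label{cor:core}
Assume \eqref{A1} and $R\ge1$. If a density matrix $\gamma\le\theta_k^2$
satisfies $\Tr[(T_a-z_k|x-y_k|^{-1}-K/R)\gamma]\le1$, then
\[
  \Tr\gamma\le CR^{3/2},\qquad\|\rho_\gamma\|_{6/5}\le CR.
\]
\end{cor}

The Coulomb energy $D(f)=\frac12\iint f(x)f(y)|x-y|^{-1}dx\,dy$ of a real
function satisfies $0\le D(f)\le C\|f\|_{6/5}^2$ by the
Hardy-Littlewood-Sobolev inequality \cite{LL}. The following two bounds, from
\cite{LO} and \cite{Lieb}, reduce the many-body problem to a one-body problem.

\begin{thm}[{\bf Lieb-Oxford inequality and Lieb's variational principle}]
\label{thm:many}
\leavevmode
\begin{enumerate}
\item[(i)] If a normalised wave function $\psi$ has one-particle density
$\rho$, then
\[
  \Big\langle\psi,\sum_{i<j}|x_i-x_j|^{-1}\psi\Big\rangle
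  \ge D(\rho)-1.68\int\rho^{4/3}.
\]
\item[(ii)] If $\gamma$ is a density matrix with $2\Tr\gamma=Z$, then
\[
  E({\bf Z},{\bf R};\alpha)\le
  2\Tr\Big[\Big(T_\alpha-\sum_k\frac{Z_k}{|x-R_k|}\Big)\gamma\Big]
  +D(2\rho_\gamma).
\]
\end{enumerate}
\end{thm}

Part (ii) extends to $2\Tr\gamma\le Z$ when $\rho_\gamma$ has compact support.
To see this, add a density matrix with the missing trace that is supported in
$\{1<|x|<2\}$ and dilated by a factor tending to infinity.

\subsection{Thomas-Fermi theory}\label{sec:tf}

Let ${\bf z}$ and ${\bf r}$ be as in Theorem~\ref{thm:main}. The Thomas-Fermi
energy $E^\TF=E^\TF({\bf z},{\bf r})$ is the infimum of
\[
  \tfrac3{10}(3\pi^2)^{2/3}\int\rho^{5/3}
  -\sum_k\int\frac{z_k\rho(x)}{|x-r_k|}\,dx+D(\rho)
\]
over $0\le\rho\in L^1\cap L^{5/3}$. We quote from \cite{LS}:

\begin{thm}[{\bf Thomas-Fermi equation}]\label{thm:TF}
There is a unique minimiser $\rho^\TF$, and $\int\rho^\TF=1$. The potential
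$V^\TF=\sum_kz_k|x-r_k|^{-1}-\rho^\TF*|x|^{-1}$ is non-negative, and
$\rho^\TF=2n(V^\TF)$.
\end{thm}

Inserting this equation in the functional gives
$E^\TF=2\int e(V^\TF)-D(\rho^\TF)$. The following bounds are known (compare
\cite{IS,SS}). We prove them in the appendix, since we need them uniformly in
${\bf z}$.

\begin{lemma}[{\bf Bounds on $V^\TF$}]\label{lem:TF}
Let $\delta(x)=\min_k|x-r_k|$. With $C$ depending only on $M$ and $r_0$,
\begin{align*}
  |\partial^\eta V^\TF|&\le C\min\{\delta^{-1},\delta^{-4}\}\,\delta^{-|\eta|}
  &&\text{for }|\eta|\le3,\\
  \big|V^\TF-z_k|x-r_k|^{-1}\big|&\le C&&\text{for }|x-r_k|\le r_0/2.
\end{align*}
\end{lemma}

\section{Proof of the Scott correction for the molecular energy}

In this section we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:sc}. Put
\[
  \Lambda=Z^{2/3},\qquad a=Z\alpha,\qquad y_k=\Lambda r_k,\qquad
  V_0=\sum_k\frac{z_k}{|x-y_k|},\qquad V(x)=\Lambda^{-1}V^\TF(x/\Lambda).
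\]
The dilation $x\to x/Z$ transforms $Z^{-2}H({\bf Z},{\bf R};\alpha)$ into
\[
  \widetilde H=\sum_{j=1}^Z(T_a-V_0)_j+Z^{-1}\sum_{i<j}|x_i-x_j|^{-1}.
\]
We must show that the ground state energy $\widetilde E$ of $\widetilde H$
satisfies
\[
  |\widetilde E-E_*|\le C\Lambda^{-1/16},\qquad
  E_*=\Lambda^{1/2}E^\TF+2\sum_kz_k^2\cS(az_k).
\]

Since $\max_kz_k\ge1/M$, we have $a\le2M/\pi$. By Lemma~\ref{lem:TF},
conditions \eqref{A1}--\eqref{A3} and $0\le V\le K\Lambda^3d^{-4}$ hold with
some $K=K(M,r_0)$. In particular $\int V^{5/2}\le C\Lambda^{1/2}$. Scaling the
Thomas-Fermi relations gives
\begin{gather*}
  2\int n(V)=Z,\qquad V=V_0-2Z^{-1}n(V)*|x|^{-1},\\
  2\int e(V)-\Lambda^{1/2}D(\rho^\TF)=\Lambda^{1/2}E^\TF,
\end{gather*}
and $Z^{-1}D(2n(V))=\Lambda^{1/2}D(\rho^\TF)$. Completing the square, we get
for every density matrix
\begin{multline}\label{eq:square}
  2\Tr[(T_a-V_0)\gamma]+Z^{-1}D(2\rho_\gamma)\\
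  =2\Tr[(T_a-V)\gamma]+4Z^{-1}D\big(\rho_\gamma-n(V)\big)
  -\Lambda^{1/2}D(\rho^\TF).
\end{multline}

We may assume that $Z$ is large. Indeed, for bounded $Z$ the quantity $E_*$ is
bounded and $-C\le\widetilde E\le0$. Here the upper bound is
Theorem~\ref{thm:many}(ii) with $\gamma=0$. For the lower bound, drop the
repulsion and apply Lemma~\ref{lem:apriori} to the potential $V_0-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm({\bf Lower bound})}]
Let $\psi$ be a normalised smooth wave function of compact support, and let
$2\gamma$ be its one-particle density matrix summed over spin. Then
$0\le\gamma\le1$ and $2\Tr\gamma=Z$. Theorem~\ref{thm:many}(i),
\eqref{eq:square} and $D\ge0$ give
\[
  \langle\psi,\widetilde H\psi\rangle\ge2\Tr[(T_a-V)\gamma]
  -\Lambda^{1/2}D(\rho^\TF)-CZ^{-1}\int\rho_\gamma^{4/3}.
\]
By \eqref{eq:j} with $t=\Lambda^{-3/2}$ we have
$\rho^{4/3}\le\Lambda^{1/2}j(\rho)+\Lambda^{-1/2}\rho$. Hence
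Lemma~\ref{lem:apriori} gives
\[
  Z^{-1}\int\rho_\gamma^{4/3}
  \le\Lambda^{-1}\int j(\rho_\gamma)+\Lambda^{-1/2}
  \le C\Lambda^{-1}\Tr[(T_a-V)\gamma]+C\Lambda^{-1/2}.
\]
For large $\Lambda$ we have
$(2-C/\Lambda)\Tr[(T_a-V)\gamma]\ge2\Tr[T_a-V]_-$. With \eqref{eq:sc} for
$\mu=0$ we conclude that
\[
  \widetilde E\ge2\Tr[T_a-V]_--\Lambda^{1/2}D(\rho^\TF)-C\Lambda^{-1/2}
  \ge E_*-C\Lambda^{-1/16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm({\bf Upper bound})}]
Take $\Gamma$ from Theorem~\ref{thm:sc}. By \eqref{eq:trial2}, for large
$\Lambda$,
\[
  2\Tr\Gamma\le Z-\Lambda^{17/14}+C\Lambda^{6/5}\le Z,\qquad
  Z^{-1}D\big(\rho_\Gamma-n(V)\big)\le C\Lambda^{-1/14}.
\]
So Theorem~\ref{thm:many}(ii), \eqref{eq:square} and \eqref{eq:trial1} give
$\widetilde E\le E_*+C\Lambda^{-1/16}$.
\end{proof}

\section{Semi-classics for potentials with Coulomb singularities}

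We prove Theorem~\ref{thm:sc} from the following estimate for potentials
without singularities. Its proof is given in Section~\ref{sec:lin}.

\begin{thm}[{\bf Semi-classics for regular potentials}]\label{thm:reg}
Let $R\ge1$, $\lambda=R+d$, $0\le a\le K$ and $\mu\ge0$. Let $W\in C^3(\R^3)$
be real with $|\partial^\eta W|\le K\lambda^{-1-|\eta|}$ for $|\eta|\le3$.
\begin{enumerate}
\item[(i)] If $e(W-\mu)$ is integrable, then
\[
  \Tr[T_a-W+\mu-K\lambda^{-2}]_-\ge\int e(W-\mu)-CR^{-1/10}.
\]
\item[(ii)] Let $0\le\phi\le1$ be Lipschitz with compact support and
$|\nabla\phi|\le K/\lambda$. Then there is a density matrix $\gamma\le\phi^2$
with
\begin{gather*}
  \Tr[(T_a-W+\mu)\gamma]\le\int\phi^2e(W-\mu)+CR^{-1/10},\\
  |\rho_\gamma-\phi^2n(W-\mu)|\le C\phi^2\lambda^{-19/10}.
\end{gather*}
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $1\le R\le\Lambda/(4K)$, and define
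\[
  s_R(z_k,a)=\cE_{\theta_k}\big(T_a-z_k|x-y_k|^{-1}\big)
  -\int\theta_k^2\,e\big(z_k|x-y_k|^{-1}\big).
\]
This number is finite by Lemma~\ref{lem:apriori}, applied to the Coulomb
potential restricted to $|x-y_k|\le2R$. It depends only on $R$, $z_k$ and $a$.
In Steps 1 and 2 we show that
\begin{equation}\label{eq:glue}
  \Big|\Tr[T_a-V+\mu]_--\int e(V-\mu)-\sum_ks_R(z_k,a)\Big|
  \le C\big(R^{-1/10}+R^{3/2}/\Lambda\big).
\end{equation}

For $k\ge1$, the potentials $V-\mu$ and $z_k|x-y_k|^{-1}$ differ by at most
$2K/\Lambda$ on the support of $\theta_k$. Since $|e'|\le Cd^{-3/2}$ between
these two values,
\begin{equation}\label{eq:classical}
  \int\theta_k^2\,\big|e(V-\mu)-e\big(z_k|x-y_k|^{-1}\big)\big|
  \le CR^{3/2}/\Lambda.
\end{equation}
Put $W=(1-\theta(2d/R))V$. This function vanishes for $d\le R/2$ and equals
$V$ on the support of $\theta_0$. By \eqref{A3} it satisfies the hypothesis of
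Theorem~\ref{thm:reg}.

\medskip\noindent{\bf Step 1: Lower bound.}
Lemma~\ref{lem:IMS} gives
\[
  \Tr[T_a-V+\mu]_-\ge\sum_{k=0}^M\cE_{\theta_k}(T_a-V+\mu-C\lambda^{-2}).
\]
For $k\ge1$ the $k$-th term is at least
$\cE_{\theta_k}(T_a-z_k|x-y_k|^{-1}-\sigma)$, where
$\sigma=C(\Lambda^{-1}+R^{-2})\le C/R$. In this infimum only states of
non-positive energy matter, and these have trace at most $CR^{3/2}$ by
Corollary~\ref{cor:core}. With \eqref{eq:classical}, the $k$-th term is
therefore at least
\[
  s_R(z_k,a)+\int\theta_k^2\,e(V-\mu)-C\big(R^{-1/2}+R^{3/2}/\Lambda\big).
\]

The term $k=0$ equals $\cE_{\theta_0}(H)$ with $H=T_a-W+\mu-C\lambda^{-2}$.
Let $\vartheta=\theta(d/R)$, so that $\theta_0^2+\vartheta^2=1$. We use
\eqref{eq:sub}, then Theorem~\ref{thm:reg}(i) for $\Tr[H]_-$ and
Theorem~\ref{thm:reg}(ii) for $\cE_\vartheta(H)$:
\begin{align*}
  \cE_{\theta_0}(H)\ge\Tr[H]_--\cE_\vartheta(H)
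  &\ge\int e(W-\mu)-\int\vartheta^2e(W-\mu)-CR^{-1/10}\\
  &=\int\theta_0^2\,e(V-\mu)-CR^{-1/10}.
\end{align*}
Summing over $k$ gives the lower bound in \eqref{eq:glue}.

\medskip\noindent{\bf Step 2: Upper bound.}
For $k\ge1$ choose $\gamma_k\le\theta_k^2$ that attains
$\cE_{\theta_k}(T_a-z_k|x-y_k|^{-1})$ up to an error $1/R$.
Corollary~\ref{cor:core} applies to $\gamma_k$. With \eqref{eq:classical} it
gives
\begin{equation}\label{eq:coreup}
  \Tr[(T_a-V+\mu)\gamma_k]\le s_R(z_k,a)+\int\theta_k^2\,e(V-\mu)
  +C\big(R^{-1}+R^{3/2}/\Lambda\big).
\end{equation}
For $R'\ge2R$ put $\phi=\theta_0\,\theta(d/R')$. Then
$|\nabla\phi|\le C/\lambda$ uniformly in $R'$. Let $\gamma_0\le\phi^2$ be given
by Theorem~\ref{thm:reg}(ii). Then $\sum_{k=0}^M\gamma_k$ is a density matrix.
Using it as a trial state and letting $R'\to\infty$ gives the upper bound in
\eqref{eq:glue}.

\medskip\noindent{\bf Step 3: Construction of $\cS$.}
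For $0<z\le1$ and $a\le K$ with $az\le2/\pi$, let
\[
  \Phi(z,a,\mu)=\Tr\big[T_a-z|x|^{-1}+\mu\big]_--\int e(z|x|^{-1}-\mu)\,dx.
\]
Apply \eqref{eq:glue} with one nucleus, $V=z/|x|$ and $\Lambda=1/\mu$. For
fixed $R$ we obtain
\[
  \limsup_{\mu\downarrow0}|\Phi(z,a,\mu)-s_R(z,a)|\le CR^{-1/10}.
\]
As $R$ is arbitrary, $\Phi(z,a,\mu)$ has a limit as $\mu\downarrow0$. Define
$\cS(a)$ to be this limit for $z=1$. By scaling,
$\Phi(z,a,\mu)=z^2\Phi(1,az,\mu/z^2)$, and so
\begin{equation}\label{eq:sR}
  |s_R(z,a)-z^2\cS(az)|\le CR^{-1/10}.
\end{equation}
Now \eqref{eq:sc} follows from \eqref{eq:glue} and \eqref{eq:sR} with
$R=\Lambda^{5/8}$. In particular $\Phi(1,a,\mu)\to\cS(a)$ uniformly in $a$.

The function $\cS$ is non-increasing because $T_a$ decreases with $a$. For
$a=0$ the eigenvalues of $T_0-|x|^{-1}$ are $-1/(2m^2)$ with multiplicity
$m^2$. For $\mu=1/(2N^2)$, $N\in\mathbb N$, the classical integral equals
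$-N/3$. Thus
\[
  \Phi(1,0,\mu)=\sum_{m=1}^N\Big(\frac{m^2}{2N^2}-\frac12\Big)+\frac N3
  =\frac14+\frac1{12N},
\]
and $\cS(0)=1/4$.

\medskip\noindent{\bf Step 4: The trial state.}
Now let $\mu=0$ and $0\le V\le K\Lambda^3d^{-4}$. Choose
\[
  R=\Lambda^{5/8},\qquad R'=\Lambda^{13/12},\qquad\eps=\Lambda^{-2/7}.
\]
We take $\Gamma=\sum_{k=0}^M\gamma_k$ as in Step 2, except that $\gamma_0$ is
now constructed for the potential $(1-\eps)W$. This lowers the particle number
to first order in $\eps$, but changes the energy only to second order. Indeed,
\begin{equation}\label{eq:rho0}
  \big|\rho_{\gamma_0}-(1-\eps)^{3/2}\phi^2n(V)\big|\le C\phi^2\lambda^{-19/10},
\end{equation}
and writing $T_a-V=(T_a-(1-\eps)V)-\eps V$ we get
\[
  \Tr[(T_a-V)\gamma_0]\le(1-\eps)^{3/2}\big(1+\tfrac32\eps\big)\int\phi^2e(V)
  +CR^{-1/10}+C\eps\int\phi^2\lambda^{-29/10}.
\]
The factor in front of the first integral is $1+O(\eps^2)$. We also have
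\[
  \int V^{5/2}\le C\Lambda^{1/2},\qquad
  \int_{d\ge R'}V^{5/2}\le C\Lambda^{15/2}(R')^{-7}=C\Lambda^{-1/12},
\]
and $\int\phi^2\lambda^{-29/10}\le C(R')^{1/10}$. Hence
\[
  \Tr[(T_a-V)\gamma_0]\le\int\theta_0^2\,e(V)+C\Lambda^{-1/16}.
\]
Together with \eqref{eq:coreup} and \eqref{eq:sR}, this proves
\eqref{eq:trial1}.

From \eqref{eq:rho0} and Corollary~\ref{cor:core},
\[
  \Tr\Gamma\le(1-\eps)\int n(V)+C(R')^{11/10}+CR^{3/2},
\]
and both error terms are at most $C\Lambda^{6/5}$. In the same way,
\begin{align*}
  \|\rho_\Gamma-n(V)\|_{6/5}
  &\le CR+C\eps\|n(V)\|_{6/5}+\|(1-\phi^2)n(V)\|_{6/5}
    +C\|\phi^2\lambda^{-19/10}\|_{6/5}\\
  &\le C\big(R+\eps\Lambda+\Lambda^{9/2}(R')^{-7/2}+(R')^{3/5}\big)
  \le C\Lambda^{5/7}.
\end{align*}
This proves \eqref{eq:trial2}.

\medskip\noindent{\bf Step 5: Continuity of $\cS$.}
Fix $\mu>0$ and put $F(z,a)=\Tr[T_a-z|x|^{-1}+\mu]_-$. By the uniform
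convergence in Step 3, it suffices to show that $F(1,\cdot)$ is continuous on
$[0,2/\pi]$. This function is non-increasing. It is also upper semicontinuous,
being an infimum of continuous functions. Hence it is continuous from the left.

Let $0\le a<b\le2/\pi$ with $\eps=\pi(b-a)/2<1$, and let $A$ be the Fourier
multiplier $T_b/T_a\in[0,1]$. From $T_a^{-1}=(1+\sqrt{1+a^2p^2})/p^2$ we see
that $0<T_b^{-1}-T_a^{-1}\le(b-a)/|p|$. By Kato's inequality,
\[
  T_b-AT_aA=\frac{(1-A)^2}{T_b^{-1}-T_a^{-1}}
  \ge\eps^{-1}(1-A)|x|^{-1}(1-A).
\]
Since $|f|^2\le(1-\eps)^{-1}|Af|^2+\eps^{-1}|(1-A)f|^2$ pointwise, it follows
that
\[
  T_b-|x|^{-1}+\mu\ge A\big(T_a-(1-\eps)^{-1}|x|^{-1}+\mu\big)A.
\]
As $A\gamma A$ is a density matrix whenever $\gamma$ is,
\[
  F(1,a)\ge F(1,b)\ge F\big((1-\eps)^{-1},a\big).
\]
The function $F(\cdot,a)$ is concave. By scaling and Lemma~\ref{lem:apriori} it
is finite for $z>0$ with $az\le2/\pi$. It is therefore continuous at $z=1$,
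and $F(1,b)\to F(1,a)$ as $b\downarrow a$.
\end{proof}

\section{Local semi-classical estimates using linear potentials}\label{sec:lin}

It remains to prove Theorem~\ref{thm:reg}. We begin with the model problem.

\begin{lemma}[{\bf Linear potentials}]\label{lem:lin}
Let $w$ be a real affine function on $\R^3$, and let $P$ be the spectral
projection of $H=T_0-w$ for $(-\infty,0)$. There are functions
$n_w\ge0\ge e_w$ with
\begin{equation}\label{eq:airy}
  |n_w-n(w)|\le C|\nabla w|,\qquad|e_w-e(w)|\le C|\nabla w|^{5/3},
\end{equation}
such that the following holds for every real Lipschitz function $\phi$ of
compact support.
\begin{enumerate}
\item[(a)] $\Tr[H\phi\gamma\phi]\ge\int\phi^2e_w$ for every density matrix
$\gamma$.
\item[(b)] The operator $\phi P\phi$ has density $\phi^2n_w$, and
\[
  \Tr[H\phi P\phi]=\int\big(\phi^2e_w+\tfrac12|\nabla\phi|^2n_w\big).
\]
\end{enumerate}
\end{lemma}

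\begin{proof}
After a rotation, $w(x)=w_0+bx_1$ with $b=|\nabla w|$. Suppose that $b>0$, and
put $\kappa=(2b)^{1/3}$ and $x=(x_1,x')$. For $\omega=(s,k)\in\R\times\R^2$ let
\[
  \psi_\omega(x)=\frac{\sqrt\kappa}{2\pi}\Ai(s-\kappa x_1)\exp(\ic k\cdot x'),
  \qquad E_\omega=\tfrac12(k^2-\kappa^2s)-w_0.
\]
Airy's equation gives $H\psi_\omega=E_\omega\psi_\omega$. Convolution with
$\Ai$ is the unitary Fourier multiplier $\exp(\ic\xi^3/3)$, so the map
$f\mapsto\langle\psi_\omega,f\rangle$ is unitary and diagonalises $H$. Define
\[
  n_w(x)=\int_{E_\omega<0}|\psi_\omega(x)|^2d\omega,\qquad
  e_w(x)=\int_{E_\omega<0}E_\omega|\psi_\omega(x)|^2d\omega.
\]
For $b=0$ use plane waves instead. Then $n_w=n(w)$ and $e_w=e(w)$.

We first prove \eqref{eq:airy}. For $t>0$, shifting the contour in Airy's
integral gives
\[
  \exp(ts/2)\Ai(s)=\frac1{2\pi}\int
  \exp\big(\tfrac\ic3(\xi+\ic t/2)^3+\ic s\xi\big)\,d\xi.
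\]
By Plancherel's theorem,
$\int\exp(ts)\Ai(s)^2ds=(4\pi t)^{-1/2}\exp(t^3/12)$. We thus recover the
known heat kernel (compare \cite{AH})
\[
  \int\exp(-tE_\omega)|\psi_\omega(x)|^2d\omega
  =(2\pi t)^{-3/2}\exp\big(tw(x)+b^2t^3/24\big).
\]
This identity extends analytically to $\re t>0$. For $\tau>0$ and $m=1,2$ put
\[
  I_m(b)=\frac1{2\pi\ic}\int_{\re t=\tau}
  (2\pi t)^{-3/2}\exp\big(tw(x)+b^2t^3/24\big)\frac{dt}{t^m}.
\]
The integral converges absolutely, since $\re t^3\le\tau^3$ on the line of
integration. Laplace inversion gives $n_w(x)=I_1(b)$ and $e_w(x)=-I_2(b)$.
Likewise $n(w(x))=I_1(0)$ and $e(w(x))=-I_2(0)$. On the same line,
\[
  |\exp(b^2t^3/24)-1|\le\exp(b^2\tau^3/24)\min\{2,b^2|t|^3\}.
\]
Letting $\tau\downarrow0$ we obtain
\[
  |I_m(b)-I_m(0)|\le C\int_\R|s|^{-3/2-m}\min\{2,b^2|s|^3\}\,ds
  =Cb^{(2m+1)/3},
\]
which is \eqref{eq:airy}.

For (a), discard the positive part of $H$ and use $\gamma\le1$:
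\[
  \Tr[H\phi\gamma\phi]\ge\int_{E_\omega<0}
  E_\omega\langle\phi\psi_\omega,\gamma\,\phi\psi_\omega\rangle\,d\omega
  \ge\int\phi^2e_w.
\]
For (b), write
$\phi P\phi=\int_{E_\omega<0}|\phi\psi_\omega\rangle\langle\phi\psi_\omega|\,d\omega$.
An integration by parts gives
\[
  \langle\phi\psi_\omega,H\phi\psi_\omega\rangle
  =\int\big(E_\omega\phi^2+\tfrac12|\nabla\phi|^2\big)|\psi_\omega|^2\,dx.
\]
Integrating over $E_\omega<0$ proves the claim.
\end{proof}

We now localise on the scale $\ell=\frac12\lambda^{4/5}$. Since $\lambda\ge1$
and $|\nabla\lambda|\le1$, we have $\ell\le\lambda/2$ and
$|\nabla\ell|\le\frac25\lambda^{-1/5}$. In particular,
$\frac12\lambda(x)\le\lambda\le\frac32\lambda(x)$ on the ball of radius
$\ell(x)$ about $x$. Fix a smooth, real, radial function $g$ supported in the
unit ball with $\int g^2=1$, and put
\[
  g_u(x)=\ell(x)^{-3/2}g\Big(\frac{x-u}{\ell(x)}\Big),\qquad u\in\R^3.
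\]
Each $g_u$ is Lipschitz with compact support. The scale is evaluated at $x$
rather than at $u$, so for fixed $x$ the measure $g_u(x)^2du$ is a probability
measure that is radial about $x$. Moreover,
\begin{equation}\label{eq:g}
  \int g_uT_0g_u\,du=T_0+\frac12\int|\nabla g_u|^2du,\qquad
  \int|\nabla g_u|^2du\le C\lambda^{-8/5}.
\end{equation}

Write $v=W-\mu$, and let $v_u(x)=v(u)+\nabla v(u)\cdot(x-u)$ be the tangent
plane at $u$. Below, $v$, $\ell$ and $\lambda$ are evaluated at $x$ unless
another point is shown. Whenever $g_u(x)\ne0$,
\begin{equation}\label{eq:tangent}
  |v_u-v|\le C\lambda^{-7/5},\qquad|\nabla v_u|\le C\lambda^{-2},\qquad
  v\le K\lambda^{-1}.
\end{equation}
If $w$ is an affine function that satisfies these bounds at $x$ in place of
$v_u$, then Taylor's formula for $e$ and $n$, together with \eqref{eq:airy},
gives at $x$
\begin{equation}\label{eq:expand}
  |e_w-e(v)+n(v)(w-v)|\le C\lambda^{-33/10},\qquad
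  |n_w-n(v)|\le C\lambda^{-19/10}.
\end{equation}
Finally, $n(v)\le C\lambda^{-3/2}$ and $\int\lambda^{-31/10}dx\le CR^{-1/10}$.

\begin{proof}[Proof of Theorem~\ref{thm:reg} {\rm({\bf Lower bound})}]
We first reduce to $a=0$. Let $a>0$. The potential $U=W+K\lambda^{-2}$
satisfies $|U|\le2K/\lambda$, so the negative spectrum of $T_a-U+\mu$ consists
of eigenvalues, with eigenfunctions in $H^1(\R^3)$. If $f$ is a normalised
eigenfunction with eigenvalue $E<0$, then
\[
  \|T_af\|\le\|(T_a+\mu-E)f\|=\|Uf\|.
\]
By \eqref{eq:T}, $E\ge\langle f,(T_0-U+\mu-\frac12a^2U^2)f\rangle$. Summing
over the eigenfunctions gives
\[
  \Tr[T_a-v-K\lambda^{-2}]_-\ge\Tr[T_0-v-K'\lambda^{-2}]_-,
  \qquad K'=K+2K^4.
\]

Next we average the tangent planes. For $g_u(x)\ne0$, Taylor's formula gives
\[
  v(x)-v_u(x)=\tfrac12(x-u)\cdot\nabla^2v(x)(x-u)+O(\ell^3\lambda^{-4}).
\]
Since $g$ is radial,
\[
  v-\int g_u^2v_u\,du=q+O(\lambda^{-8/5}),\qquad
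  q=\tfrac16\ell^2\Delta v\int|y|^2g(y)^2dy.
\]
We have $|q|\le C\lambda^{-7/5}$ and $|\nabla q|\le C\lambda^{-12/5}$. Thus
$|q(u)-q(x)|\le C\lambda^{-8/5}$ when $g_u(x)\ne0$. Define the affine functions
\[
  w_u(x)=v_u(x)+q(u)+B\lambda(u)^{-8/5}.
\]
If the constant $B=B(K,M)$ is large enough, then
\begin{equation}\label{eq:average}
  K'\lambda^{-2}+\frac12\int|\nabla g_u|^2du
  \le\int g_u^2w_u\,du-v\le C\lambda^{-8/5}.
\end{equation}
By \eqref{eq:g}, the first inequality says that
\[
  T_0-v-K'\lambda^{-2}\ge\int g_u(T_0-w_u)g_u\,du.
\]
The $w_u$ also satisfy \eqref{eq:tangent}. We apply Lemma~\ref{lem:lin}(a),
then \eqref{eq:expand}, and then the second inequality in \eqref{eq:average}:
\begin{align*}
  \Tr[T_0-v-K'\lambda^{-2}]_-&\ge\iint g_u^2\,e_{w_u}\,du\,dx\\
  &\ge\int\Big(e(v)-n(v)\Big(\int g_u^2w_u\,du-v\Big)
     -C\lambda^{-33/10}\Big)dx\\
  &\ge\int e(v)-C\int\lambda^{-31/10}.
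\end{align*}
This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg} {\rm({\bf Upper bound})}]
Since $T_a\le T_0$, we may take $a=0$. Let $P_u$ be the projection of
Lemma~\ref{lem:lin} for $w=v_u$, and put
\[
  \phi_u=\phi g_u,\qquad\gamma=\int\phi_uP_u\phi_u\,du.
\]
Then $0\le\gamma\le\phi^2$. By Lemma~\ref{lem:lin}(b),
$\rho_\gamma=\phi^2\int g_u^2n_{v_u}du$, so the bound on the density follows
from \eqref{eq:expand}. The same lemma shows that $\gamma$ has finite kinetic
energy and that
\[
  \Tr[(T_0-v)\gamma]=\iint\Big(\phi_u^2\big(e_{v_u}+(v_u-v)n_{v_u}\big)
  +\tfrac12|\nabla\phi_u|^2n_{v_u}\Big)du\,dx.
\]
When \eqref{eq:expand} is inserted, the terms linear in $v_u-v$ cancel. With
\eqref{eq:tangent} we get, for $g_u(x)\ne0$,
\[
  e_{v_u}+(v_u-v)n_{v_u}\le e(v)+C\lambda^{-33/10},\qquad
  n_{v_u}\le C\lambda^{-3/2}.
\]
Since $\int|\nabla\phi_u|^2du\le C\lambda^{-8/5}$, the energy is at most
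$\int\phi^2e(v)+C\int\lambda^{-31/10}$. This proves (ii).
\end{proof}

\appendix

\section{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:IMS} {\rm({\bf Localisation})}]
It suffices to treat $a>0$ and then let $a\downarrow0$. Start from
\[
  T_a(p)=\frac1{a\sqrt{4\pi}}\int_0^\infty
  \big(1-\exp(-tp^2)\big)\exp(-t/a^2)\,t^{-3/2}\,dt.
\]
Here $\exp(-tp^2)$ is the Fourier transform of a Gaussian probability measure
with second moment $6t$. Hence $T_a(p)=\int(1-\cos p\cdot h)\,\nu(dh)$ for an
even positive measure $\nu$, and $\int|h|^2\nu(dh)=3$ for every $a$. In other
words,
\[
  \langle f,T_af\rangle=\frac12\iint|f(x+h)-f(x)|^2\,\nu(dh)\,dx.
\]
Put $\Theta(x,x')=\sum_{k=0}^M(\theta_k(x)-\theta_k(x'))^2$. As in \cite{LY},
\[
  \sum_{k=0}^M|(\theta_kf)(x)-(\theta_kf)(x')|^2-|f(x)-f(x')|^2
  =\Theta(x,x')\re\overline{f(x)}f(x').
\]
The right side is at most $\frac12\Theta(x,x')(|f(x)|^2+|f(x')|^2)$. By
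symmetry,
\[
  \sum_{k=0}^M\theta_kT_a\theta_k-T_a\le\frac12\int\Theta(x,x+h)\,\nu(dh).
\]
It remains to check that $\Theta(x,x')\le C|x-x'|^2\lambda(x)^{-2}$. If
$d(x)\le4R$, this follows from $|\nabla\theta_k|\le C/R$. If $d(x)>4R$, then
$\Theta(x,x')=0$ unless $d(x')<2R$. In that case
$|x-x'|\ge\frac25\lambda(x)$, while $\Theta\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apriori} {\rm({\bf A priori bound})}]
Apply Lemma~\ref{lem:IMS} with $R=1/(4K)$. Let $b=\max\{a,1/2\}$, so that
$bz_k\le2/\pi$. For $k\ge1$ we have $V\le z_k|x-y_k|^{-1}+C$ on the support of
$\theta_k$. By $T_a\ge T_b$ and \eqref{eq:T},
\[
  \theta_k(T_a-V)\theta_k\ge
  b^{-1}\theta_k\Big(|p|-\frac2{\pi|x-y_k|}\Big)\theta_k-C\theta_k^2.
\]
Now use the second inequality in \eqref{eq:dual} for $k\ge1$ and the first for
$k=0$. This gives
\[
  \Tr[(T_a-V)\gamma]\ge c\sum_{k=0}^M\int j(\theta_k^2\rho_\gamma)
  -\int U\rho_\gamma,\qquad U=C\lambda^{-2}+\theta_0^2V_+.
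\]
At each point at most two of the $\theta_k$ are non-zero, so
$\sum_kj(\theta_k^2\rho)\ge j(\rho)/4$. By Young's inequality,
$U\rho\le\eps j(\rho)+C_\eps(U^{5/2}+U^4)$ for every $\eps>0$. Since $U\le C$
and $\int U^{5/2}\le C+C\int V_+^{5/2}$, the lemma follows by taking $\eps$
small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:core} {\rm({\bf Density near a nucleus})}]
Apply Lemma~\ref{lem:apriori} with one nucleus and with
$V=z_k|x-y_k|^{-1}+K/R$ for $|x-y_k|\le2R$, $V=0$ elsewhere. This gives
$\int j(\rho_\gamma)\le CR^{1/2}$. By \eqref{eq:j} with $t=R^{-3/2}$,
\[
  \int\rho_\gamma^q\le CR^3t^q+Ct^{q-5/3}R^{1/2}=CR^{3-3q/2}.
\]
Take $q=1$ and $q=6/5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:TF} {\rm({\bf Bounds on $V^\TF$})}]
We have $0\le V^\TF\le1/\delta$. Away from the nuclei $V^\TF$ is continuous and
satisfies $\Delta V^\TF=c_0(V^\TF)^{3/2}$ with $c_0=8\sqrt2/(3\pi)$. The
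function
\[
  \Psi=(12/c_0)^2\sum_k|x-r_k|^{-4}
\]
satisfies $\Delta\Psi\le c_0\Psi^{3/2}$. The open set $\{V^\TF>\Psi\}$ stays
away from the nuclei. On it $V^\TF-\Psi$ is subharmonic, and this difference
vanishes on the boundary and at infinity. By the maximum principle the set is
empty. This proves the first bound for $\eta=0$.

Fix $x$, and put $m=\min\{\delta(x)^{-1},\delta(x)^{-4}\}$ and
$f(y)=m^{-1}V^\TF(x+\delta(x)y/2)$ for $|y|<1$. Then $0\le f\le C$ and
\[
  \Delta f=\tfrac14c_0\,\delta(x)^2m^{1/2}f^{3/2},\qquad
  \delta(x)^2m^{1/2}\le1.
\]
Interior estimates for Poisson's equation bound $f$ in $C^{1,1/2}$ on a smaller
ball. Then $f^{3/2}$ is also bounded in $C^{1,1/2}$ there, and Schauder's
estimate bounds the derivatives of $f$ at $0$ up to third order. This proves
the first bound for $|\eta|\le3$.

Finally, $\rho^\TF\le C\delta^{-3/2}$ and $\int\rho^\TF=1$ imply
$\rho^\TF*|x|^{-1}\le C$. For $|x-r_k|\le r_0/2$ the other nuclei contribute at
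most $2/r_0$ to $V^\TF$. This gives the second bound.
\end{proof}

\end{document}
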